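# Henselian rationality over perfect fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhlmann proved that an immediate function field in one variable over a tame valued field becomes rational after henselization. We settle the problem of extending this theorem to perfect fields with defect. The extension holds in rank one and fails in rank two. In arbitrary rank we prove it under a trace condition on the base field, and this condition is necessary for countable fields of characteristic $p$. Over every perfect henselian field of characteristic $p$, we also characterize the function fields that have a henselian generator of transcendental type.

## 1. Introduction

Let $(F|K,v)$ be a valued function field in one variable, and let $F^h$ be the henselization of $F$. The extension is

- *immediate* if $vF=vK$ and $Fv=Kv$;
- *valuation-algebraic* if $vF/vK$ is torsion and $Fv|Kv$ is algebraic;
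- *henselian rational* if $F^h=K(x)^h$ for some $x\in F^h$.

### Previous results

Kuhlmann [Ku, Theorem 1.2] proved that every immediate function field in one variable over a tame field is henselian rational, with $x\in F$. This theorem underlies the model theory of tame fields and a proof of local uniformization after finite extension. Ducros and Loeser [DL] recently gave a new proof.

In characteristic $p$, tame means henselian, perfect and defectless. Perfectness cannot be dropped. The *henselian rationality problem over perfect fields* asks whether defectlessness can be dropped; see [DG, §1].

The latest results are due to Dutta and Ghosh [DG]. They prove henselian rationality over a perfect field $K$ under three assumptions: $K$ has rank one, $K$ equals its absolute ramification field, and the algebraic closure of $K$ in $F^h$ is finite over $K$. They leave the general problem open, including in rank one.

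Temkin [T1, §6; T2, §3] proved closely related analytic uniformization theorems over complete deeply ramified fields of rank one. We expect that the rank one, characteristic $p$ case of Theorem A below can also be derived from them. Those theorems do not treat higher rank, and we do not use them.

### New results

Call a nontrivially valued field $K$ **almost tame** if it is perfect and henselian and has the following property. For every finite Galois extension $L|K$ and every $\varepsilon>0$ in $vK\otimes\mathbb Q$, there is $b\in L$ with
$$\operatorname{Tr}_{L|K}(b)=1,\qquad v(b)>-\varepsilon .$$
Tame fields are almost tame, and so are perfectoid fields [GR, §6.6]. In characteristic $p$, a perfect henselian field is almost tame if and only if it is tame for every coarsening $w\ne v$ (Lemma 1). This is automatic in rank one.

**Theorem A.** *Let $K$ be a valued field, of any rank and characteristic, such that $K^h$ is almost tame. Then every valuation-algebraic function field $F|K$ in one variable is henselian rational. In rank one the generator can be chosen in $F$. In particular, this holds over every perfect field of characteristic $p$ and rank one.*

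**Theorem B.** *Let $K$ be a countable, nontrivially valued, perfect henselian field of characteristic $p$ that is not almost tame. Then some valuation-algebraic function field in one variable over $K$ is not henselian rational.*

*For every $p$ there is such an example in which $K$ has rank two and equals its absolute ramification field, $F|K$ is immediate, and $K$ is algebraically closed in $F^h$.*

Thus the problem has a negative answer in general. The following form of Kuhlmann's theorem holds over all perfect henselian fields of characteristic $p$.

**Theorem C.** *Let $K$ be perfect and henselian, of characteristic $p$ and any rank. For an immediate function field $F|K$ in one variable, the following are equivalent.*

*(a) $K$ is existentially closed in $F$ as a valued field.*

*(b) For every $z\in F^h$ and every $\alpha$ algebraic over $K$, there is $a\in K$ with $v(z-a)\ge v(z-\alpha)$.*

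*(c) $F^h=K(x)^h$, where $x\in F$ is a limit of a pseudo-Cauchy sequence in $K$ of transcendental type.*

Condition (b) is the analogue of Temkin's notion of a split extension.

### Method

Our criterion for generators is related to Novacoski's description of the defect [No]. He follows the Taylor expansion of a limit key polynomial along an approximating sequence and asks which terms lie on the limiting line of the Newton polygons. Only $p$-power exponents occur. In degree $p$, the linear term occurs exactly when the defect is independent. No result of [No] is needed in the proofs.

We apply a similar test to arbitrary elements of a henselized rational function field. An element is a generator exactly when the linear term of its expansion dominates, and it then dominates by a positive margin (Proposition 3). We can therefore average the Galois conjugates of a generator whenever the trace loses less than that margin.

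In [No], the terms on the limiting line form an additive polynomial, whose roots form a group of exponent $p$. Exponent $p$ also appears in Proposition 8, so a cyclic group of order $p^2$ can obstruct henselian rationality, which leads to Theorem B.

Weighted traces were used for tame descent by Kuhlmann and Vlahu [KV, §14], and almost integral traces go back to Tate. Our henselian power series play the role of the Nash functions of [DL]. The one deep input is Kuhlmann's theorem over an *algebraically closed* field.

## 2. Conventions and traces

Henselizations and composita are taken in an algebraic closure $\Omega$ of $F$, with a fixed extension of $v$. We write $\mathcal O_E$ and $\mathfrak m_E$ for the valuation ring and maximal ideal of $(E,v)$. Let $C$ be the algebraic closure of $K$, and put $\mathcal O=\mathcal O_C$, $\mathfrak m=\mathfrak m_C$ and $\Gamma=vC$. We use standard facts on valued fields [EP] and henselian local rings [Ra]. In particular, $\mathcal O_{E^h}$ is the henselization of $\mathcal O_E$.

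Let $K$ be henselian of residue characteristic $p$ for a valuation $w$, and let $L|K$ be finite Galois. Its *ramification group* is
$$P=\{\sigma: w(\sigma c/c-1)>0\text{ for all }c\in L^\times\}.$$
This is a normal $p$-subgroup, and it is the image of the absolute ramification group. The extension $L^P|K$ is tame, and $L|K$ is tame exactly when $P=1$. A finite tame extension contains an integral element of trace $1$. It also has an *orthogonal basis* $(e_j)$, meaning that $w(\sum c_je_j)=\min w(c_je_j)$ for $c_j\in K$.

Elements of trace one pass to subgroups. Suppose that $(K,v)$ is henselian, $\operatorname{Tr}_{L|K}b=1$, and $G'$ is a subgroup of $\operatorname{Gal}(L|K)$. Put $b'=\sum_\rho\rho b$, where $\rho$ runs through representatives of the cosets $G'\rho$. Then
$$\sum_{\sigma\in G'}\sigma b'=1,\qquad v(b')\ge v(b). \tag{1}$$

**Lemma 1.** *Let $K$ be nontrivially valued, perfect and henselian, of characteristic $p$. For each finite Galois extension $L|K$ there is a coarsening $w$ of $v$ such that:*

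*(i) for each $t\in C^\times$ with $w(t)>0$, some $b\in L$ of trace $1$ satisfies $v(bt)>0$;*

*(ii) either $w=v$, or $(L|K,w)$ is not tame.*

*Moreover, $K$ is almost tame if and only if it is tame for every coarsening other than $v$.*

*Proof.* Let $\Sigma$ be the set of $\varepsilon>0$ in $\Gamma$ for which some $b\in L$ of trace $1$ has $v(b)>-\varepsilon$. It is nonempty and upward closed. It is stable under division by $p$, because $b^{1/p}$ also has trace $1$. Hence
$$H=\{\gamma\in\Gamma:|\gamma|\notin\Sigma\}$$
is a convex subgroup. The coarsening $w$ with value group $\Gamma/H$ satisfies (i). If $H\neq0$, no element $b$ of trace $1$ has $w(b)\ge0$. This proves (ii).

The "if" part of the last assertion follows from (i) and (ii). Conversely, let $K$ be almost tame and let $w\ne v$ be a coarsening. Every finite Galois extension then contains a $w$-integral element of trace $1$. If its ramification group for $w$ were nontrivial, the trace of every $w$-integral element would have residue $0$. So $(K,w)$ is tame. ∎

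## 3. A criterion for generators

In this section $M=C(y)^h$ is an immediate transcendental extension of $C$. Call $z\in M$ a **coordinate** if $M=C(z)^h$.

For a local ring $B$, let $B\{U,V\}$ denote the henselization of $B[U,V]$ at $(\mathfrak m_B,U,V)$. If $B$ is henselian, then
$$B\{U,V\}/(U,V)^n=B[U,V]/(U,V)^n,$$
so elements of $B\{U,V\}$ have Taylor series in $B[[U,V]]$. The ring $S=\mathcal O\{U,V\}$ is a domain, since it is the henselization of a normal local domain.

**Lemma 2.** *If $f,g\in S$ and $fg\in\mathcal O\setminus\{0\}$, then $f\in f(0)\,(1+US+VS)$.*

*Proof.* The ring $\mathcal O$ is a filtered colimit of Noetherian henselian local rings $B$, and $S=\varinjlim B\{U,V\}$. Lift $f$ to some $f_B\in B\{U,V\}$, and let $J\subseteq B$ be the ideal generated by its Taylor coefficients. Then $f_B\in JB\{U,V\}+(U,V)^n$ for all $n$. By Krull's intersection theorem, $f_B\in JB\{U,V\}$.

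Since $J$ is finitely generated, $J\mathcal O$ is generated by a single Taylor coefficient $c$ of $f$. Thus $f=cf_1$, where $f_1\in S$ has a Taylor coefficient equal to $1$. Write $g=dg_1$ in the same way.

The Taylor series of $f_1$ and $g_1$ are nonzero modulo $\mathfrak m$, hence so is their product. That product is constant. Therefore $f_1(0)$ is a unit, and the claim follows. ∎

The set $D(y)=\{v(y-a):a\in C\}$ has no maximum, because $M|C$ is immediate. For $\gamma\in D(y)$, a *$\gamma$-parameter* is an element
$$Y=(y-a)/\lambda,\qquad a,\lambda\in C,\quad v(\lambda)=\gamma<v(y-a).$$
The local ring $R_\gamma=\mathcal O[Y]_{(\mathfrak m,Y)}$ does not depend on the choice of $Y$, and it increases with $\gamma$. If $c\in C$ and $\gamma\ge v(y-c)$, then
$$y-c=(a-c)\Bigl(1+\frac{\lambda}{a-c}Y\Bigr)\in C^\times R_\gamma^\times .$$
Factoring rational functions gives $\mathcal O_{C(y)}=\bigcup R_\gamma$. Hence $\mathcal O_M=\varinjlim R_\gamma^h$.

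By immediacy, $\mathfrak m$ generates a maximal ideal of $\mathcal O_M\otimes_{\mathcal O}\mathcal O_M$. Let $\mathcal H$ be the henselization at this ideal. It is the coproduct of two copies of $\mathcal O_M$ in the category of henselian local $\mathcal O$-algebras with local maps. Its definition does not involve $y$.

Write $z$ and $z^*$ for the two images of $z\in\mathcal O_M$ in $\mathcal H$. The universal property gives
$$\mathcal H=\varinjlim_\gamma\ \mathcal O\{Y,Y^*\}, \tag{2}$$
where $Y$ is any $\gamma$-parameter. So $\mathcal H$ is a domain.

Put $\mathcal A=\mathcal H\otimes_{\mathcal O}C$. Since $M=\mathcal O_M\otimes_{\mathcal O}C$, both maps from $\mathcal O_M$ extend to maps $M\to\mathcal A$. By (2), $y^*-y\ne0$. Multiplication induces a homomorphism $\mu:\mathcal A\to M$ with $\mu(z)=\mu(z^*)=z$ and $\mu(\mathcal H)=\mathcal O_M$.

**Proposition 3.**

*(i) For each $z\in M$, the difference quotient*
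$$[z]_y=\frac{z^*-z}{y^*-y}$$
*lies in $\mathcal A$. It is $C$-linear in $z$, and $\mu([z]_y)=dz/dy$. If $z\in\mathcal O_M$, then $[z]_y\in\lambda^{-1}\mathcal H$ for some $\lambda\in C$ with $v(\lambda)\in D(y)$.*

*(ii) If $z$ is a coordinate, there is $\gamma\in D(y)$ such that, for every $\gamma$-parameter $Y$,*
$$[z]_y\in C^\times(1+Y\mathcal H+Y^*\mathcal H).$$

*(iii) An element $z\in M$ is a coordinate if and only if $[z]_y\in C^\times(1+\mathfrak m\mathcal H)$.*

*Proof.* (i) An element $z\in\mathcal O_M$ comes from some $R_\gamma^h$. The two maps
$$R_\gamma^h\to\mathcal O\{Y,Y^*\}/(Y^*-Y)$$
agree, by the universal property of henselization. So $z^*-z$ is divisible in $\mathcal H$ by $Y^*-Y=(y^*-y)/\lambda$. Scaling by constants gives $[z]_y\in\mathcal A$ for all $z\in M$. The map $z\mapsto\mu([z]_y)$ is a $C$-derivation sending $y$ to $1$, so it is $d/dy$.

(ii) Apply (i) to both coordinates $y$ and $z$. The elements $y^*-y$ and $z^*-z$ divide each other in $\mathcal A$, so $[z]_y$ is a unit of $\mathcal A$. Multiply it and its inverse by suitable constants. By (2), the results come from elements $f,g$ of one ring $\mathcal O\{Y,Y^*\}$, with $fg\in\mathcal O\setminus\{0\}$. This ring depends only on $\gamma$, so Lemma 2 applies with every $\gamma$-parameter.

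(iii) Necessity follows from (ii), since $Y\in\mathfrak m_M=\mathfrak m\mathcal O_M$.

Conversely, the condition implies that $[z]_y$ is a unit of $\mathcal A$. Then $dz/dy\ne0$, so $y$ is separable algebraic over $C(z)$. Let $\iota:M\to\Omega$ be an embedding over $C(z)^h$. It preserves $v$. The pair $(\mathrm{id},\iota)$ therefore induces a homomorphism $\mathcal A\to\Omega$. This homomorphism kills $z^*-z$, hence also $y^*-y$. Thus $\iota y=y$ for every $\iota$, and $y\in C(z)^h$. ∎

Every finite subset of $\mathfrak m\mathcal H$ lies in $t\mathcal H$ for some nonzero $t\in\mathfrak m$. The value $v(t)$ is the margin mentioned in the introduction.

## 4. Averaging, and the proof of Theorem A

Let $K$ be perfect and henselian, and let $F|K$ be a valuation-algebraic function field in one variable. Put
$$M=F^hC=(FC)^h,\qquad K_0=C\cap F^h,\qquad \mathcal G=\operatorname{Gal}(M|F^h)=\operatorname{Gal}(C|K_0).$$
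The group $\mathcal G$ preserves $v$. The extension $FC|C$ is immediate, so by Kuhlmann's theorem over $C$ there is a coordinate of $M$ in $FC$. The group $\mathcal G$ permutes the coordinates.

**Lemma 4.** *If $F^h$ contains a coordinate $z$, then $F^h=K_0(z)^h$ and $F|K$ is henselian rational.*

*Proof.* We have $K(z)^h\subseteq F^h\subseteq K(z)^hC$. Galois theory gives $F^h=K(z)^hK_0$. Also $F^h=F\cdot K(z)^h$ is finite over $K(z)^h$. Hence $F^h=K(z)^h(\vartheta)$ for some $\vartheta\in K_0$.

We finish by Krasner's argument; compare the finite descent step in [DG]. Choose $c\in K^\times$ with $v(cz)>v(\vartheta'-\vartheta)$ for all conjugates $\vartheta'\ne\vartheta$ over $K$, and put $x=\vartheta+cz$. An automorphism $\iota$ of $\Omega$ over $K(x)^h$ satisfies $v(\iota\vartheta-\vartheta)\ge v(cz)$, so it fixes $\vartheta$. Since $\vartheta$ is separable over $K$, it lies in $K(x)^h$. Then so does $z$, and $K(x)^h=F^h$. ∎

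Fix a separating element $s$ of $F|K$. The derivation $d/ds$ of $M|C$ commutes with $\mathcal G$. Call a coordinate $y$ *normalized* if $dy/ds\in1+\mathfrak m_M$. Since $M|C$ is immediate, every coordinate can be normalized by multiplying it by a constant.

For any coordinate $y$ and any $\sigma\in\mathcal G$, the chain rule gives
$$\mu([\sigma y]_y)=\frac{\sigma(dy/ds)}{dy/ds}. \tag{3}$$
If $y$ is normalized, (3) and Proposition 3(iii) imply
$$[\sigma y]_y\in1+\mathfrak m\mathcal H\qquad(\sigma\in\mathcal G). \tag{4}$$

For a finite Galois extension $L|K_0$, we identify $\operatorname{Gal}(L|K_0)$ with $\operatorname{Gal}(FL|FK_0)$.

**Lemma 5.** *Let $y\in FL$ be a normalized coordinate, and let $P$ be a subgroup of $\operatorname{Gal}(L|K_0)$. Suppose that $t\in C^\times$ and $b\in L$ satisfy*
$$[\sigma y]_y\in1+t\mathcal H\ \ (\sigma\in P),\qquad \sum_{\sigma\in P}\sigma b=1,\qquad v(bt)>0.$$
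*Then $z=\sum_{\sigma\in P}\sigma(by)$ is a normalized coordinate in $FL^P$.*

*Proof.* The element $z$ is fixed by $P$, and
$$[z]_y=\sum_{\sigma\in P}\sigma(b)\,[\sigma y]_y\in1+bt\,\mathcal H\subseteq1+\mathfrak m\mathcal H.$$
So $z$ is a coordinate by Proposition 3(iii). Applying $\mu$ gives $dz/dy\in1+\mathfrak m_M$, so $z$ is normalized. ∎

**Proof of Theorem A.** For the first assertion, replace $K$ by $K^h$ and $F$ by $FK^h$. Choose a normalized coordinate $y\in FL_1$, with $L_1|K$ finite Galois. Put $L=L_1K_0$ and $P=\operatorname{Gal}(L|K_0)$, viewed as a subgroup of $\operatorname{Gal}(L_1|K)$.

By (4), there is a nonzero $t\in\mathfrak m$ with $[\sigma y]_y\in1+t\mathcal H$ for all $\sigma\in P$. Almost tameness and (1) provide the element $b$ required by Lemma 5. So $FK_0\subseteq F^h$ contains a coordinate, and Lemma 4 applies.

The assertion about perfect fields of rank one follows from Lemma 1. The next lemma moves the generator into the original field $F$. ∎

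**Lemma 6.** *Let $K\subseteq F$ be valued fields of rank one. Suppose that $F^h=K(x)^h$, with $x$ transcendental over $K$. Then $F^h=K(x')^h$ for some $x'\in F$.*

*Proof.* Put $E=F^h$. We first show that for each $\xi\in E$ there is $\kappa\in\mathbb R$ with
$$v(\iota\xi-\xi)\ge v(\iota x-x)-\kappa \tag{5}$$
for all valuation-preserving $K$-embeddings $\iota:E\to\Omega$. The elements with this property form a field $\Lambda\supseteq K(x)$. If $g\in\mathcal O_\Lambda[X]$, $g'(0)$ is a unit and $\xi\in\mathfrak m_E$ is a root of $g$, then
$$v(\iota\xi-\xi)=v\bigl(g(\iota\xi)\bigr)=v\bigl((g-\iota g)(\iota\xi)\bigr),$$
so $\xi\in\Lambda$. Thus $\Lambda$ is henselian, and $\Lambda=E$.

By the standard étale description of henselization, $x=q(\theta)$, where $q\in F[X]$ and $\theta\in\mathfrak m_E$ is a root of some $g\in\mathcal O_F[X]$ with $g'(0)=1$. We may assume $\theta\ne0$. After multiplying $x$ by a constant, we may also assume $q\in\mathcal O_F[X]$.

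Let $A\subseteq\mathcal O_E$ be the ring generated by $\theta$ and the coefficients of $g$ and $q$. Since $A$ is finitely generated, a single $\kappa$ satisfies both (5) and $v(d\xi/dx)\ge-\kappa$ for all $\xi\in A$.

Define $\theta_1=0$ and $\theta_{n+1}=\theta_n-g(\theta_n)$. The polynomial $X-g(X)$ fixes $\theta$ and has no linear term, so induction gives $\theta_n-\theta\in\theta^nA$. Hence
$$x_n:=q(\theta_n)=x+\theta^na_n\in F,\qquad a_n\in A.$$

Choose $n$ with $(n-1)v(\theta)>\kappa$. Then $dx_n/dx\in1+\mathfrak m_E$, so $x$ is separable algebraic over $K(x_n)$. An embedding $\iota$ of $E$ over $K(x_n)^h$ satisfies
$$v(\iota x-x)=v\bigl(\iota(\theta^na_n)-\theta^na_n\bigr)\ge v(\iota x-x)+(n-1)v(\theta)-\kappa .$$
This forces $\iota x=x$. Thus $x\in K(x_n)^h$, and we take $x'=x_n$. ∎

Theorem A has the following consequence in higher dimension.

**Corollary 7.** *Let $K$ be perfect of characteristic $p$, and let $F|K$ be a function field of transcendence degree $n$. Let $v$ be a rank one valuation on $F$, possibly trivial on $K$, with*
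$$\dim_{\mathbb Q}\bigl((vF/vK)\otimes\mathbb Q\bigr)+\operatorname{trdeg}(Fv|Kv)<n.$$
*Then some finite purely inseparable extension $F_1|F$ satisfies $F_1^h=K(x_1,\dots,x_n)^h$ with $x_1,\dots,x_n\in F_1$.*

*Proof.* Choose algebraically independent $t_1,\dots,t_{n-1}\in F$ such that $F$ is valuation-algebraic over $K(t_1,\dots,t_{n-1})$. Put $K_m=K(t_1^{1/p^m},\dots,t_{n-1}^{1/p^m})$ and $K_\infty=\bigcup K_m$. By Theorem A, $F\subseteq K_\infty(x)^h$ for some $x\in FK_\infty$. For large $m$ we have $x\in FK_m$ and $F\subseteq K_m(x)^h$. Take $F_1=FK_m$. ∎

## 5. The obstruction, and the proof of Theorem B

From now on $K$ is perfect and henselian of characteristic $p$. We keep the notation of §4. For a coarsening $w$ of $v$, let $\mathcal P_w\subseteq\mathcal G$ be the ramification group of $(C|K_0,w)$. It acts trivially on the residue field $Cw$, but it may act nontrivially on $Mw$.

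**Proposition 8.** *If $F|K$ is henselian rational, then $\sigma^p$ acts trivially on $Mw$ for every coarsening $w$ and every $\sigma\in\mathcal P_w$.*

*Proof.* Let $F^h=K(x)^h$. Then $M=C(x)^h$ and $\sigma x=x$. We may assume $Mw\ne Cw$, so that $C(x)w\ne Cw$.

Rational functions factor into linear terms. Hence some $X=(x-a)/\lambda$, with $a,\lambda\in C$, has $w(X)=0$ and residue $\bar X\notin Cw$. Then $w$ is the Gauss valuation in $X$, and $C(x)w=Cw(\bar X)$. We have
$$\sigma X=\frac{\lambda}{\sigma\lambda}X+\frac{a-\sigma a}{\sigma\lambda},$$
and $\lambda/\sigma\lambda$ has residue $1$. So $\sigma\bar X=\bar X+c$ with $c\in Cw$, and $\sigma^p$ fixes $Cw(\bar X)$ pointwise.

Let $\bar v$ be the valuation induced by $v$ on $Mw$. Then $(Mw,\bar v)$ is the henselization of $Cw(\bar X)$. Indeed, it is henselian. Conversely, the unramified extension of the $w$-henselization of $C(x)$ with residue field $Cw(\bar X)^h$ is henselian for $v$, so it contains $M$.

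Since $\sigma^p$ preserves $\bar v$ and fixes $Cw(\bar X)$, it is the identity on this henselization. ∎

**Proof of Theorem B.** We construct $F$ so that some element of $\mathcal P_w$ acts with order $p^2$ on a subfield of $Mw$.

*Step 1: a character of order $p^2$.* By Lemma 1, there are a coarsening $w\ne v$ and a finite Galois extension $L|K$ whose ramification group for $w$ is nontrivial. Let $K_1$ be the fixed field of a subgroup of order $p$ of that group, and put $G_1=\operatorname{Gal}(C|K_1)$.

By Artin–Schreier–Witt theory, $L|K_1$ embeds in a cyclic extension of degree $p^2$. Let $\chi:G_1\to\mathbb Z/p^2$ be a corresponding surjection. The ramification group of $(C|K_1,w)$ maps onto $\operatorname{Gal}(L|K_1)$. It therefore contains an element $\sigma$ such that $\chi(\sigma)$ has order $p^2$.

*Step 2: an immediate extension of $C$.* Let $H\ne0$ be the convex subgroup of $\Gamma$ belonging to $w$. Choose a positive $\gamma\in H\cap vK$, and put $\gamma_n=-\gamma/p^n\in vK$. Enumerate $C$ as $c_0,c_1,\dots$.

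We construct nested balls
$$B_n=\{c\in C:v(c-a_n)\ge\gamma_n\},\qquad a_n\in K,$$
starting with $a_0=0$. Given $a_n$, choose $d\in K$ of value $\gamma_n$. The balls of radius $\gamma_{n+1}$ about $a_n$ and $a_n+d$ are disjoint. Choose $a_{n+1}\in\{a_n,a_n+d\}$ so that $c_n\notin B_{n+1}$.

The intersection of the $B_n$ is empty. After deleting repetitions, $(a_n)$ is therefore a pseudo-Cauchy sequence without a limit in $C$. It has transcendental type, because $C$ is algebraically closed. By [Ka, Theorem 2], it defines an immediate extension $C(u)$ such that, for each $c\in C$,
$$v(u-c)=v(a_n-c)<0\quad\text{for all large }n. \tag{6}$$

By (6), this valuation is invariant under $u\mapsto u+1$. Since $a_n\in K$, it is also invariant under $G_1$, acting with $u$ fixed.

We have $\gamma_0\le v(u)<0$, so $w(u)=0$. By (6), the $w$-residue of $u$ does not lie in $Cw$, so it is transcendental. Hence $w$ is trivial on $\mathbb F_p(u)$.

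*Step 3: the twist.* Put $r=u^p-u$. Embed $\mathbb F_p(u)|\mathbb F_p(r)$ in a cyclic extension $N_0|\mathbb F_p(r)$ of degree $p^2$. Put $N=CN_0$, and extend $v$ to an algebraic closure of $N$.

The group $\operatorname{Gal}(N|C(r))\subseteq\mathbb Z/p^2$ maps onto $\operatorname{Gal}(C(u)|C(r))=\mathbb Z/p$. By Step 2, so does its decomposition subgroup. Both groups therefore equal $\mathbb Z/p^2$. It follows that
$$\operatorname{Gal}(N|K_1(r))=G_1\times\mathbb Z/p^2 .$$
The valuation $v$ extends uniquely from $K_1(r)$ to $C(r)$, and from $C(r)$ to $N$. So this whole group preserves $v$.

Let $F$ be the fixed field of the graph of $\chi$. It has degree $p^2$ over $K_1(r)$, and $FC=N$. Since $N|C$ is immediate, $F|K$ is a valuation-algebraic function field. Since $\operatorname{Gal}(N|F)$ preserves $v$, we have $\mathcal G\cong\operatorname{Gal}(N|F)\cong G_1$ and $K_0=K_1$.

The element $\sigma\in\mathcal P_w$ acts on $N_0$ through $\chi(\sigma)$, so it acts with order $p^2$. The valuation $w$ is trivial on $N_0$, because $N_0$ is algebraic over $\mathbb F_p(u)$. Hence $N_0$ embeds equivariantly in $Mw$, and $\sigma^p$ acts nontrivially on $Mw$. By Proposition 8, $F|K$ is not henselian rational.

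*Step 4: an example of rank two.* Let $k$ be an algebraic closure of $\mathbb F_p(s_0)$, with an extension of the $s_0$-adic valuation. Let $K$ be the algebraic closure of $k(t)$ in the Puiseux field $\bigcup_{n\ge1}k((t^{1/n}))$. Let $w$ be the $t$-adic valuation, and let $v$ be its composite with the valuation of $k$.

The field $K$ is countable, perfect and henselian. Its value group is $\mathbb Q\times\mathbb Q$, ordered lexicographically, and its residue field is $\overline{\mathbb F}_p$. So $K$ equals its absolute ramification field, and every valuation-algebraic extension of $K$ is immediate.

The polynomial $X^p-X-t^{-1}$ has no Puiseux root. Indeed, write $n=p^em$ with $p\nmid m$. In $k((t^{1/n}))$, the element $t^{-1}$ is Artin–Schreier equivalent to $t^{-1/p^e}$, whose pole order $m$ is prime to $p$.

This polynomial therefore defines a cyclic extension $L|K$ of degree $p$. It is immediate for $w$, so it is not tame. Steps 1–3 apply with $K_1=K$ and give the required example. ∎

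## 6. The proof of Theorem C

We first prove a partial converse to Proposition 8.

**Proposition 9.** *Suppose that $\mathcal P_w$ acts trivially on $Mw$ for every coarsening $w$ of $v$. Then $FK_0$ contains a coordinate. In particular, $F|K$ is henselian rational.*

*Proof.* Fix a coarsening $w$, and put $\mathfrak p=\{c\in C:w(c)>0\}$. We claim that every coordinate $y$ satisfies
$$[\sigma y]_y\in1+\mathfrak p\mathcal H\qquad(\sigma\in\mathcal P_w). \tag{7}$$
Each element of $M^\times$ is a constant times a $w$-unit. The hypothesis therefore gives
$$w(\sigma f/f-1)>0\qquad(f\in M^\times,\ \sigma\in\mathcal P_w). \tag{8}$$

Suppose first that $\{w(y-a):a\in C\}$ has no maximum. In Proposition 3(ii), applied to $\sigma y$, we can then choose $Y$ with $w(Y)>0$. This gives $[\sigma y]_y\in c(1+\mathfrak p\mathcal H)$ for some $c\in C^\times$. Applying $\mu$ and using (3) and (8), we find $c\in1+\mathfrak p$.

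Suppose instead that $w(y-a)$ is maximal for some $a\in C$. By (8),
$$\sigma(y-a)-(y-a)=tf,$$
with $f\in\mathcal O_M$, $t\in C$ and $w(t)>w(y-a)$. Proposition 3(i) gives
$$[\sigma y]_y-1=t[f]_y\in(t/\lambda)\mathcal H,\qquad v(\lambda)\in D(y).$$
By maximality, $w(\lambda)\le w(y-a)$, so $t/\lambda\in\mathfrak p$. This proves (7).

Now choose a finite Galois extension $L|K_0$ of least degree such that $FL$ contains a normalized coordinate $y$. Suppose that $L\ne K_0$, and let $w$ be the coarsening given by Lemma 1 for $L|K_0$.

If $w=v$, put $P=\operatorname{Gal}(L|K_0)$. Otherwise, let $P$ be the ramification group of $(L|K_0,w)$. In both cases $P$ is a nontrivial normal subgroup.

By (4) in the first case and (7) in the second, there is $t\in C^\times$ with $w(t)>0$ and $[\sigma y]_y\in1+t\mathcal H$ for all $\sigma\in P$. Lemma 1(i) and (1) provide the element $b$ required by Lemma 5. So $FL^P$ contains a normalized coordinate, contradicting minimality. The last assertion follows from Lemma 4. ∎

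**Lemma 10.** *Condition (b) of Theorem C implies that $K_0=K$ and that $\mathcal P_w$ acts trivially on $Mw$ for every coarsening $w$.*

*Proof.* Taking $z=\alpha\in K_0$ in (b) shows that $K_0=K$.

Suppose that $\mathcal P_w$ acts nontrivially on $Mw$. Then there is a finite Galois extension $L|K$ whose ramification group $P$ for $w$ acts nontrivially on $Ew$, where $E=F^hL$. Put $K'=L^P$ and $q=|P|$.

The image of $P$ in $\operatorname{Aut}(Ew)$ is a nontrivial $p$-group. By Artin–Schreier theory, there are a nonzero homomorphism $\chi:P\to\mathbb F_p$ and an element $\bar u_0\in Ew$ with $\sigma\bar u_0=\bar u_0+\chi(\sigma)$. Lift $\bar u_0$ to $u_0\in E$, and put
$$f=\prod_{\sigma\in P}\sigma(u_0^p-u_0)\in E^P.$$
The residue of $f$ is $(\bar u_0^p-\bar u_0)^q$. By Hensel's lemma, $X^p-X-f$ has a root $u\in E$ with residue $\bar u_0^{\,q}$. For $\sigma\in P$, the difference $\sigma u-u$ lies in $\mathbb F_p$, and comparing residues gives $\sigma u=u+\chi(\sigma)$.

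By additive Hilbert 90, there is also $\vartheta\in L$ with $\sigma\vartheta=\vartheta+\chi(\sigma)$ for all $\sigma\in P$. Therefore
$$z:=\vartheta-u\in E^P=F^hK',\qquad w(z-\vartheta)\ge0.$$

The extension $(K'|K,w)$ is tame. Let $(e_j)$ be an orthogonal basis, and let $(e_j^\vee)$ be its dual basis for the trace form. Take $b\in K'$ with trace $1$ and $w(b)\ge0$. The coefficient of $e_j$ in $b/e_j^\vee$ is $\operatorname{Tr}(b)=1$. Orthogonality gives
$$w(e_j)\ge w(b/e_j^\vee)\ge-w(e_j^\vee). \tag{9}$$

Let $\tau$ run through a set of lifts to $\mathcal G$ of the elements of $\operatorname{Gal}(K'|K)$, and put
$$z_j=\sum_\tau\tau(e_j^\vee z)\in F^h,\qquad \alpha_j=\sum_\tau\tau(e_j^\vee\vartheta)\in C.$$
Then $z=\sum e_jz_j$ and $w(z_j-\alpha_j)\ge w(e_j^\vee)$. By (b), there are $a_j\in K$ with $w(z_j-a_j)\ge w(e_j^\vee)$.

By (9), the element $a=\sum e_ja_j\in K'$ satisfies $w(z-a)\ge0$. Hence $w(\vartheta-a)\ge0$. But $\sigma\in P$ changes the residue of $\vartheta-a$ by $\chi(\sigma)$, whereas $P$ acts trivially on $Lw$. This is a contradiction. ∎

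**Proof of Theorem C.**

*(b) implies (c).* By Lemma 10, Proposition 9 and Lemma 4, $F^h=K(x)^h$ for some $x\in F$. By [Ka, Theorem 1], $x$ is a limit of a pseudo-Cauchy sequence $(a_\nu)$ in $K$ without a limit in $K$. The values $v(x-a_\nu)$ are cofinal in $\{v(x-a):a\in K\}$. For each $\alpha\in C$, condition (b) shows that eventually $v(x-a_\nu)>v(x-\alpha)$. So $v(a_\nu-\alpha)$ is eventually constant, and the sequence has transcendental type.

*(c) implies (a).* The sequence has a limit in a sufficiently saturated elementary extension $K^\dagger$ of $K$. By [Ka, Theorem 2], the valued field $K(x)$ embeds in $K^\dagger$ over $K$. Since $K^\dagger$ is henselian, the embedding extends to $K(x)^h\supseteq F$.

*(a) implies (b).* The valued field $F$, and hence $F^h$, embeds over $K$ in an elementary extension of $K$. So the minimal polynomial $f$ of $\alpha$ over $K$ stays irreducible over $F^h$. Consequently
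$$v(f(\xi))=\deg(f)\,v(\xi-\alpha)\qquad\text{for all }\xi\in F^h.$$
Given $z\in F^h$, immediacy provides $c\in K$ with $v(f(z))=v(c)$. By elementarity, some $a\in K$ satisfies $v(f(a))=v(c)$. Then $v(a-\alpha)=v(z-\alpha)$, and so $v(z-a)\ge v(z-\alpha)$. ∎
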